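\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cost}{\mathfrak{c}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}

\title{Necessary and sufficient conditions for strong consistency of generalized Fr\'echet means with random minimizing domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when generalized Fr\'echet means, computed over random domains that approach a population domain, are strongly consistent. For a fixed cost and a fixed marginal distribution, consistency holds for every stationary ergodic data sequence if and only if certain cost differences are bounded below by nonnegative combinations of finitely many functions with positive means. The cost may be discontinuous, and the parameter space need not be complete or locally compact. If the condition fails, then consistency fails for a generic ergodic sequence. For independent data we give a weaker criterion, which is again necessary and sufficient. These results contain the theorem of Park and Jung and settle their conjecture on ergodic data. We apply them to principal geodesic analysis on the infinite-dimensional sphere.
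\end{abstract}

\section{Introduction}

A feature of a distribution is often defined by a minimization. One chooses a cost $\cost(t,m)$ for describing an observation $t$ by a parameter $m$, and seeks the minimizers of $E\{\cost(X,m)\}$ over a set $M_0$. In sequential dimension reduction, in clustering by medoids and under estimated constraints, $M_0$ is unknown, so the average cost is minimized over a random set $M_n$. \citet{PJ} call the resulting minimizers generalized Fr\'echet means.

Their main theorem concerns independent data and domains that converge in the Kuratowski sense. It gives strong consistency when the parameter space has the Heine--Borel property, the cost is continuous in $m$ with integrable local infima and suprema, and the empirical means are known to stay bounded. In their Remark~1 they conjecture that a version holds for ergodic data under suitable conditions.

Our aim is to replace these assumptions by one that is necessary as well as sufficient. Theorem~\ref{thm:erg} does so for ergodic data, through a pointwise inequality that involves only the cost, the marginal distribution and $M_0$. Sufficiency follows quickly from Birkhoff's theorem. The main work is the converse, which turns the failure of the inequality into an ergodic sequence, with the prescribed marginal, on which the estimator is inconsistent. Theorem~\ref{thm:iid} gives the exact criterion for independent data, and an example shows that it is strictly weaker.

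Both criteria become explicit in the usual settings. For continuous costs on Heine--Borel spaces, we identify which of the local envelopes of Park and Jung must be integrable. For Fr\'echet $p$-means in any separable metric space, consistency is equivalent to well-posedness of the population problem. Section~\ref{sec:app} uses the underlying result to treat principal geodesic analysis on the Hilbert sphere.

\section{Generalized Fr\'echet means}

\subsection{Definition}

Let $X$ be a random element of a measurable space $T$ with distribution $P$, and let $(M,d)$ be a metric space. The cost $\cost:T\times M\to\mathbb R$ is such that $\cost(X,m)$ is integrable for each $m$. A \emph{data sequence} is a stationary ergodic sequence $X_1,X_2,\ldots$ with marginal $P$, and $P_n$ is its empirical measure. We write $\nu f=\int f\,d\nu$ and $F_\nu(m)=\nu\cost(\cdot,m)$. The population and empirical risks are $F=F_P$ and $F_n=F_{P_n}$.

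Fix a nonempty closed set $M_0\subset M$ and a point $o\in M$. Open balls are denoted by $B(m,r)$, with $B(o,\infty)=M$. We use the conventions $d(m,\emptyset)=\inf\emptyset=\infty$, and a supremum of distances over the empty set is zero.

\begin{definition}[\citealp{PJ}]
Given random nonempty closed sets $M_n\subset M$ and random tolerances $\eps_n\ge0$, the population and empirical generalized Fr\'echet mean sets are
\[
E_0=\{m\in M_0:F(m)=\textstyle\inf_{M_0}F\},\qquad
\hat E_n=\{m\in M_n:F_n(m)\le\textstyle\inf_{M_n}F_n+\eps_n\}.
\]
\end{definition}

\begin{condition}\label{C:dom}
Almost surely, $\eps_n\to0$, $d(q,M_n)\to0$ for every $q\in M_0$, and
$\sup\{d(m,M_0):m\in M_n,\ d(m,o)\le\rho\}\to0$ for every $\rho<\infty$.
\end{condition}

If $M$ has the Heine--Borel property, that is, if closed bounded sets are compact, the requirement on $M_n$ is exactly Kuratowski convergence. In other spaces Kuratowski convergence is too weak. For instance, take $X=0$ and the squared distance in a Hilbert space with orthonormal basis $(e_n)$. The sets $M_n=\{2e_1,e_n\}$ converge in that sense to $\{2e_1\}$, but their minimizers are the points $e_n$.

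\begin{definition}
Let $0<R\le\infty$. We say that \emph{$R$-consistency} holds for a data sequence if
\[
\sup\{d(m,E_0):m\in\hat E_n\cap B(o,R)\}\to0\quad\text{almost surely}
\]
for all $(M_n,\eps_n)$ satisfying Condition~\ref{C:dom}. \emph{Bounded consistency} means $R$-consistency for every finite $R$.
\end{definition}

The case $R=\infty$ is consistency in the sense of \citet{BP}, or BP consistency, for all such domains. Bounded consistency gives BP consistency of every $\hat E_n$ that is almost surely eventually bounded, which is the conclusion of \citet[Theorem~1]{PJ}.

\subsection{Relations to previous results}

Table~\ref{tab} lists the closest strong laws for Fr\'echet means. Further sufficient conditions are given by \citet{AP} for Markov chains and by \citet{HNR} for random domains within a compact set.

The use of local envelopes goes back to \citet{Wald} and \citet{Huber}. For lower semicontinuous costs it was developed by \citet{Hess} and, for ergodic data, by \citet{KW}. The ergodic theorem of the latter authors already suggests that the hypotheses of Park and Jung suffice for ergodic data; the question here is which hypotheses are needed. For a fixed domain and independent data, \citet{Perlman} and \citet{Zaman} studied necessary and sufficient conditions, the latter assuming integrable envelopes. Appendix~\ref{app:comp} discusses related uniform laws of large numbers.

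\begin{table}[ht]
\caption{Strong consistency of Fr\'echet means and their extensions}\label{tab}
\centering
\resizebox{\textwidth}{!}{\begin{tabular}{llllll}
 & Cost & Parameter space & Domain & Data & Conditions\\ \hline
\citet{Schotz} & lower semicontinuous & (sample) Heine--Borel & fixed & i.i.d. & sufficient\\
\citet{EJ} & $d^p$ & Heine--Borel & random & i.i.d. & sufficient\\
\citet{Jaffe} & $d^p$ & has a weak convergence & fixed & ergodic & sufficient\\
\citet{PJ} & continuous & Heine--Borel & random & i.i.d. & sufficient\\
Theorem~\ref{thm:erg} & Condition~\ref{C:sep} & separable & random & ergodic & necessary and sufficient\\
Theorem~\ref{thm:iid} & Condition~\ref{C:sep} & separable & random & i.i.d. & necessary and sufficient
\end{tabular}}
\end{table}

\subsection{Strong consistency for ergodic data}\label{sec:erg}

For the necessity statements we use a standard measurability assumption. It holds whenever $M$ is separable and each $\cost(t,\cdot)$ is continuous. It makes infima and suprema of the cost over open sets measurable.

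\begin{condition}\label{C:sep}
There is a countable set $D\subset M$ such that each $m\in M$ is the limit of a sequence $m_j\in D$ with $\cost(t,m_j)\to\cost(t,m)$ for all $t\in T$.
\end{condition}

Fix $R$. For $\delta,r>0$, define the open set
\[
U_{\delta,r}=\{m\in B(o,R):d(m,E_0)>\delta\}\cap\{m:d(m,M_0)<r\ \text{ or }\ d(m,o)>1/r\}.
\]
It consists of the wrong answers that can still belong to $M_n$ when $n$ is large.

\begin{condition}\label{C:W}
For every $\delta>0$ there are $r>0$, points $q_1,\ldots,q_s\in M_0$, a $P$-null set $N$ and integrable functions $h_1,\ldots,h_J$ with $Ph_j>0$, having the following property. For all $m\in U_{\delta,r}$ and $q_i'\in B(q_i,r)$, there are $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and $a_j\ge0$ such that
\begin{equation}\label{eq:W}
\cost(t,m)-\sum_{i=1}^s\lambda_i\,\cost(t,q_i')\ \ge\ r+\sum_{j=1}^Ja_jh_j(t)\qquad(t\notin N).
\end{equation}
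\end{condition}

The finite family $(h_j)$ plays the role of Wald's finite cover. The coefficients $a_j$ may be unbounded and play the role of Huber's normalization at infinity. The average over several reference points cannot be avoided, as Example~\ref{ex:two} shows.

\begin{theorem}\label{thm:erg}
Fix $0<R\le\infty$.

(i) If Condition~\ref{C:W} holds, then $R$-consistency holds for every data sequence.

(ii) Let $T$ be a standard Borel space and assume Condition~\ref{C:sep}. If Condition~\ref{C:W} fails, then $R$-consistency fails for some data sequence. More precisely, there are $\delta>0$, a data sequence, finite sets $M_n$ that are measurable functions of $X_1,\ldots,X_n$, and constants $\eps_n$, such that Condition~\ref{C:dom} holds and, almost surely,
\[
\hat E_n\cap\{m\in B(o,R):d(m,E_0)>\delta\}\ne\emptyset\quad\text{for infinitely many }n.
\]
The laws of such data sequences form a residual subset of the stationary laws with marginal $P$.
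\end{theorem}

The proof is in Appendices~\ref{app:red} and~\ref{app:con}, where the topology on stationary laws is also described. With $R=\infty$, the theorem characterizes BP consistency without any compactness or boundedness assumption.

To compare with Park and Jung, recall their envelopes $\pi_{m,r}(t)=\inf_{B(m,r)}\cost(t,\cdot)$ and $\Pi_{m,r}(t)=\sup_{B(m,r)}\cost(t,\cdot)$.

\begin{condition}\label{C:env}
For every $m\in M_0\setminus\overline{E_0}$ there are $q\in M_0$ and $r>0$ such that $\Pi_{q,r}$ and $\pi_{m,r}$ are integrable and $P\Pi_{q,r}<P\pi_{m,r}$.
\end{condition}

\begin{corollary}\label{cor:HB}
Let $M$ have the Heine--Borel property. Under Condition~\ref{C:env}, bounded consistency holds for every data sequence. If $T$ is standard Borel and each $\cost(t,\cdot)$ is continuous, the converse is also true.
\end{corollary}

For a continuous cost, integrable envelopes satisfy $P\pi_{m,r}\uparrow F(m)$ and $P\Pi_{q,r}\downarrow F(q)$ as $r\downarrow0$. Condition~\ref{C:env} then asks for an integrable lower envelope at $m$, and for an integrable upper envelope at one point of $M_0$ that is better than $m$. The hypotheses of \citet[Theorem~1]{PJ} imply this. Corollary~\ref{cor:HB} therefore contains their theorem and proves their conjecture, under the weakest possible integrability condition. Its proof is in Appendix~\ref{app:HB}.

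\subsection{Strong consistency for independent data}\label{sec:iid}

The criterion for independent data is stated in terms of the samples that could favor a wrong answer.

\begin{definition}\label{def:V}
For $Q=\{q_1,\ldots,q_s\}\subset M_0$, let $\V(\delta,Q,r)$ be the set of finitely supported probability measures $\nu$ on $T$ for which there are $m\in U_{\delta,r}$ and $q_i'\in B(q_i,r)$ with
\begin{equation}\label{eq:V}
F_\nu(m)<F_\nu(q_i')+r\qquad(i=1,\ldots,s).
\end{equation}
\end{definition}

This set shrinks when $Q$ grows or $r$ decreases.

\begin{theorem}\label{thm:iid}
Let the data be independent, assume Condition~\ref{C:sep}, and fix $0<R\le\infty$.

(i) $R$-consistency holds if and only if, for every $\delta>0$, there are a finite nonempty $Q\subset M_0$ and $r>0$ with
\begin{equation}\label{eq:series}
\sum_{k\ge0}\Pr\{P_n\in\V(\delta,Q,r)\text{ for some }2^k\le n<2^{k+1}\}<\infty.
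\end{equation}

(ii) $R$-consistency holds if, for every $\delta>0$, there are $q\in M_0$, $r>0$ and a sample size $k$ with
\begin{equation}\label{eq:k}
E\Big(\sup_{B(q,r)}F_k\Big)<E\Big(\inf_{U_{\delta,r}}F_k\Big).
\end{equation}
This is also necessary if $F$ is bounded above on $B(o,R)$ and each $q\in M_0$ has $P\Pi_{q,r}<\infty$ for some $r>0$.
\end{theorem}

Envelopes based on $k$ observations were used by \citet{Perlman}; see also \citet{RS}. In the necessity part of (ii), no lower envelope is assumed. Its integrability is deduced from consistency, and the same argument gives a converse to the theorem of Park and Jung in their own setting.

\begin{corollary}\label{cor:iid}
Let the data be independent, let $M$ have the Heine--Borel property, let each $\cost(t,\cdot)$ be continuous, and let $F$ be locally bounded. Bounded consistency holds for every choice of $M_0$ if and only if, whenever $F(q)<F(m)$, both $\Pi_{q,r}$ and $\pi_{m,r}$ are integrable for some $r>0$.
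\end{corollary}

The proofs are in Appendix~\ref{app:iid}.

\begin{remark}
All our necessity statements refer to the whole class of domains and tolerances in Condition~\ref{C:dom}. One particular choice, such as $M_n=M_0$ and $\eps_n=0$, may be consistent under weaker assumptions.
\end{remark}

\subsection{Examples of cost functions}\label{sec:ex}

Condition~\ref{C:env} allows jumps. For example, it holds for $\cost(t,m)=-1\{\|t-m\|<1\}$ in a Euclidean space if $P$ has a density, since the means of both envelopes then converge to the risk.

The next class of costs needs no compactness of $M$. Call the population problem \emph{well posed} if $d(m_j,E_0)\to0$ for every sequence $m_j\in M_0$ with $F(m_j)\to\inf_{M_0}F$.

\begin{condition}\label{C:equi}
The space $T$ is separable metric, with its Borel sets, and the following hold.

(a) For each bounded $M'\subset M$, the functions $\cost(\cdot,m)$, $m\in M'$, are equicontinuous at every point and dominated in absolute value by one real integrable function.

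(b) The risk $F$ is uniformly continuous on bounded sets.

(c) There are an integrable $h$ with $Ph>0$ and a function $b$, with $b(m)\to\infty$ as $d(m,o)\to\infty$, such that $\cost(\cdot,m)\ge b(m)h$ for all $m$ outside a bounded set.
\end{condition}

\begin{corollary}\label{cor:wp}
Assume Conditions~\ref{C:sep} and~\ref{C:equi}. For any given data sequence, $\infty$-consistency holds if and only if the population problem is well posed. This applies when $T=M$ is any separable metric space and $\cost(t,m)=d^p(t,m)-d^p(t,o)$ with $p>0$, provided that $E\{d^{p-1}(X,o)\}<\infty$ if $p>1$.
\end{corollary}

The proof is in Appendix~\ref{app:wp}. It uses the equicontinuity argument of \citet{RR}. For $k$-centres on a fixed domain, the link between consistency and minimizing sequences appears in \citet{Lember}.

Two examples show that the criteria above cannot be simplified in the obvious ways.

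\begin{example}[Independence matters]\label{ex:one}
Let $P$ be uniform on $[0,1]$, and choose disjoint sets with $P(A_j)=2^{-j-1}$ and $P(A_j')=4^{-j-1}$, $j\ge1$. On $M=M_0=\{-1,0\}\cup\{1/j:j\ge1\}$, put
\[
\cost(t,-1)=0,\qquad\cost(t,0)=1,\qquad\cost(t,1/j)=1+4^{j+1}\{1_{A_j}(t)-1_{A_j'}(t)\}.
\]
The cost is continuous in $m$, $E_0=\{-1\}$, and $P\pi_{0,r}=-\infty$ for all $r$. By Corollary~\ref{cor:HB}, consistency fails for some ergodic sequence.

For independent data, the number of visits to $A_j'$ ever exceeds that to $A_j$ with probability $2^{-j-1}$, by the gambler's ruin formula. The Borel--Cantelli lemma and the strong law show that eventually $F_n\ge1$ on $M\setminus\{-1\}$. Since $-1$ is isolated, it eventually belongs to $M_n$, so $\infty$-consistency holds. Yet $E(\inf_jF_k(1/j))=-\infty$ for every $k$, so \eqref{eq:k} is not necessary in general.
\end{example}

\begin{example}[Several reference points are needed]\label{ex:two}
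Let $X=\pm1$ with equal probabilities, $M_0=\{0,2,4\}$ and $M=M_0\cup\{1/j,\,2+1/j:j\ge2\}$. Put $\cost(t,0)=\cost(t,2)=0$, $\cost(t,4)=1$, $\cost(t,1/j)=jt$ and $\cost(t,2+1/j)=-jt$. Then $E_0=\{0,2\}$, and $U_{\delta,r}\subset\{4\}$ for small $r$. For any $q_1'$ near $0$ and $q_2'$ near $2$, some convex combination of their costs vanishes, so Condition~\ref{C:W} holds. However, the upper envelope at either minimizer is infinite with probability $1/2$. Thus the converse in Corollary~\ref{cor:HB} requires continuity.
\end{example}

\section{Application: principal geodesic analysis on the Hilbert sphere}\label{sec:app}

Let $\mathbb S$ be the unit sphere of an infinite-dimensional separable real Hilbert space, with distance $d(x,y)=\arccos\langle x,y\rangle$. Square roots of probability densities lie on such a sphere. Principal geodesic analysis \citep{Fletcher}, in the form studied by Park and Jung, starts from the Fr\'echet mean $S^0=\{\mu\}$. For $k\ge1$, it takes $S^k$ to minimize $E\{d^2(X,S)\}$ among the $k$-dimensional great subspheres containing $S^{k-1}$. Let $\hat S^0\subset\hat S^1\subset\cdots$ be empirical versions, each an $\eps_n$-minimizer given the previous one, where $\eps_n\to0$ almost surely.

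\begin{theorem}\label{thm:pga}
Suppose that $\langle X,e\rangle>0$ almost surely for some $e\in\mathbb S$, and that $S^0,\ldots,S^K$ are unique. For every data sequence and every $k\le K$, the Hausdorff distance between $\hat S^k$ and $S^k$ tends to zero almost surely.
\end{theorem}

The hemisphere assumption holds for square roots of densities, with $e$ any strictly positive unit vector. \citet[Theorem~2]{PJ} treat finite-dimensional spheres and independent data, and \citet{Dai} studies the mean on $\mathbb S$. Here no parameter space is locally compact, and the domain at step $k\ge1$ is random. The proof, in Appendix~\ref{app:pga}, checks well-posedness at each step and applies Corollary~\ref{cor:wp}.

\appendix
\section{Technical details}

\subsection{Reduction to empirical measures}\label{app:red}

The first lemma removes the domains from the problem. Under Condition~\ref{C:sep} the space $M$ is separable, and we fix finite nonempty sets $Q_1\subset Q_2\subset\cdots\subset M_0$ whose union is dense in $M_0$. The points $m,q_i'$ in \eqref{eq:V} can then be taken in $D$, because they range over open sets and the inequalities are strict.

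\begin{lemma}\label{lem:red}
Fix a data sequence.

(i) If for every $\delta>0$ there are $Q,r$ such that almost surely $P_n\notin\V(\delta,Q,r)$ for large $n$, then $R$-consistency holds.

(ii) Assume Condition~\ref{C:sep}. If for some $\delta>0$ and every $k$, almost surely $P_n\in\V(\delta,Q_k,1/k)$ infinitely often, then there are $M_n,\eps_n$ as described in Theorem~\ref{thm:erg}(ii).
\end{lemma}

\begin{proof}
(i) Fix $\delta,Q,r$. Almost surely, for large $n$, we have $\eps_n<r$, the set $M_n$ contains some $q_i'\in B(q_i,r)$ for each $i$, and every $m\in M_n$ with $d(m,o)\le1/r$ has $d(m,M_0)<r$. A point $m\in\hat E_n\cap B(o,R)$ with $d(m,E_0)>\delta$ would then lie in $U_{\delta,r}$ and satisfy \eqref{eq:V} with $\nu=P_n$. This is impossible for large $n$. Let $\delta\to0$ along a sequence.

(ii) Write $\V_k=\V(\delta,Q_k,1/k)$. Choose $1=n_1<n_2<\cdots$ so that, with probability at least $1-2^{-k}$, $P_n\in\V_k$ for some $n\in[n_k,n_{k+1})$. For $n$ in this interval, put $\eps_n=1/k$. If $P_n\notin\V_k$, put $M_n=Q_k$. Otherwise put $M_n=\{m,q_1',\ldots,q_s'\}$, using the first tuple from $D$, in a fixed enumeration, that satisfies the requirements of Definition~\ref{def:V}. In this case $m\in\hat E_n\cap U_{\delta,1/k}$, and by the Borel--Cantelli lemma this case occurs infinitely often.

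Each point of $Q_k$ is within $1/k$ of $M_n$. Each point of $M_n$ is within $1/k$ of $M_0$ or farther than $k$ from $o$. Hence Condition~\ref{C:dom} holds.
\end{proof}

\begin{definition}
Let $\V$ be a set of finitely supported probability measures on $T$. We say that $P$ \emph{adheres} to $\V$ if, for every null set $N$ and all integrable $h_1,\ldots,h_J$ with $Ph_j>0$, some $\nu\in\V$ has $\nu(N)=0$ and $\nu h_j>0$ for all $j$.
\end{definition}

\begin{lemma}\label{lem:alt}
Let $N$ be a null set, let $h_1,\ldots,h_J$ be integrable with $Ph_j>0$, and let $g_1,\ldots,g_s$ be real measurable functions. Exactly one of the following holds.

(a) Some finitely supported probability measure $\nu$ has $\nu(N)=0$, all $\nu h_j>0$ and all $\nu g_i<0$.

(b) There are $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $a_j\ge0$ such that $\sum\lambda_ig_i\ge\sum a_jh_j$ outside $N$.
\end{lemma}

\begin{proof}
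Integration against $\nu$ shows that both cannot hold. Suppose (a) fails. As $\nu$ ranges over finitely supported probability measures on $T\setminus N$, the vectors $((\nu g_i),(\nu h_j))$ form a convex set that misses the open cone $\{x_i<0,\ y_j>0\text{ for all }i,j\}$. Separation gives $\lambda_i,a_j\ge0$, not all zero, with $\sum\lambda_i\nu g_i\ge\sum a_j\nu h_j$ for all these $\nu$. Point masses give the inequality in (b). If all $\lambda_i$ vanished, integration against $P$ would contradict $Ph_j>0$. We can therefore normalize $\sum\lambda_i$ to one.
\end{proof}

Apply the lemma with $g_i=\cost(\cdot,m)-\cost(\cdot,q_i')-r$. It shows that
\begin{equation}\label{eq:equiv}
\text{Condition~\ref{C:W} holds}\iff\text{for each $\delta>0$, $P$ fails to adhere to some $\V(\delta,Q,r)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:erg}(i)]
Almost surely no observation lies in $N$, and by Birkhoff's theorem $P_nh_j>0$ for all $j$ and large $n$. Integrating \eqref{eq:W} then shows that $P_n\notin\V(\delta,Q,r)$. Apply Lemma~\ref{lem:red}(i).
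\end{proof}

\subsection{Construction of the ergodic sequence}\label{app:con}

In this subsection $T$ is standard Borel. Call $\V$ \emph{open} if it is a countable union of sets of the form $\{\nu:\nu g_1<0,\ldots,\nu g_s<0\}$, with real measurable $g_i$. Under Condition~\ref{C:sep}, each $\V(\delta,Q,r)$ is open.

Write $\nu_x$ for the empirical measure of $x\in T^n$. If $\V$ is open, then $\{x\in T^n:\nu_x\in\V\}$ is a countable union of measurable rectangles. Indeed, the set where $\sum_lg_i(x_l)<0$ for all $i$ is the union of the rectangles $\prod_l\{t:g_i(t)<b_{il}\text{ for all }i\}$, over rational arrays with $\sum_lb_{il}<0$ for all $i$.

The next lemma says that $P$ can be almost filled by samples from $\V$. It is a duality statement in the spirit of \citet{Kellerer}. We use the theorem of \citet{Komlos}: an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.

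\begin{lemma}\label{lem:pack}
Suppose that $\V$ is open and $P$ adheres to $\V$. For every $\eps>0$ there are $n$ and a random vector $Y\in T^n$ such that $\nu_Y\in\V$ almost surely and the mean measure satisfies $E\nu_Y\le(1+\eps)P$.
\end{lemma}

\begin{proof}
Write $\{x\in\bigcup_nT^n:\nu_x\in\V\}$ as a union of rectangles $\Gamma_1,\Gamma_2,\ldots$. Let $\mathcal A_l$ be the finite algebra generated by the sides of the first $l$ rectangles, and let $N$ be the union of the null atoms of all the $\mathcal A_l$. A \emph{box of level $l$} is a product $b=A_1\times\cdots\times A_n$ of non-null atoms of $\mathcal A_l$ that is contained in one of $\Gamma_1,\ldots,\Gamma_l$. There are finitely many such boxes. To $b$ attach the density
\[
f_b=\frac1n\sum_{i=1}^n\frac{1_{A_i}}{P(A_i)}.
\]

Suppose that, at some level, a convex combination satisfies $\sum_b\theta_bf_b\le1+\eps$. Choose $b$ with probability $\theta_b$, and draw the coordinates independently from the measures $P(\cdot\mid A_i)$. Repeat the resulting vector until its length is a common multiple of the dimensions of the boxes. This gives $Y$, since $E\nu_Y$ has density $\sum_b\theta_bf_b$.

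Suppose instead that there is no such combination at any level. By the minimax theorem for finite games, there is an $\mathcal A_l$-measurable $u_l\ge0$ with $Pu_l=1$ and $P(u_lf_b)>1+\eps$ for every box of level $l$. If there are no boxes, take $u_l=1$. For $x\in b$ we have $P(u_lf_b)=\nu_xu_l$. Every $x\in\Gamma_1\cup\cdots\cup\Gamma_l$ with no coordinate in $N$ lies in a box of level $l$, so it satisfies $\nu_xu_l>1+\eps$.

By Koml\'os's theorem, the Ces\`aro means of a subsequence of $(u_l)$ converge almost everywhere to some $u$, and $Pu\le1$ by Fatou's lemma. Add the exceptional set to $N$. Then $\nu_xu\ge1+\eps$ for every empirical measure $\nu_x\in\V$ with $\nu_x(N)=0$. But $h=1+\eps-u$ has $Ph>0$, so adherence gives $\nu\in\V$ with $\nu(N)=0$ and $\nu u<1+\eps$. A small change of its weights makes them rational and preserves the strict inequalities involved. The result is an empirical measure, which is a contradiction.
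\end{proof}

Let $\mathcal S$ be the set of stationary laws on $T^{\mathbb N}$ with marginal $P$. Give $T$ a Polish topology that generates its measurable sets, and give $\mathcal S$ the weak topology. Since $\mathcal S$ is closed and tight, it is compact and metrizable. For measurable $A_i$ and continuous $f_i:T\to[0,1]$,
\[
\Big|\mu(x_1\in A_1,\ldots,x_\ell\in A_\ell)-\int\prod_{i\le\ell}f_i(x_i)\,d\mu\Big|\le\sum_{i\le\ell}P|1_{A_i}-f_i|\qquad(\mu\in\mathcal S).
\]
Hence probabilities of rectangles are continuous on $\mathcal S$. They separate points, so by compactness they generate the topology. In particular, the topology does not depend on the one chosen for $T$.

The category argument below follows the approach of \citet{Partha}.

\begin{proposition}\label{prop:gen}
Suppose that $P$ adheres to each of the open sets $\V_1,\V_2,\ldots$. Then there is a dense $G_\delta$ subset of $\mathcal S$ consisting of ergodic laws $\mu$ with $\mu(P_n\in\V_k\text{ infinitely often})=1$ for every $k$.
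\end{proposition}

\begin{proof}
Let $\sigma$ be the shift. By the mean ergodic theorem, $\mu$ is ergodic if and only if
\[
\inf_n\int\Big|\frac1n\sum_{i<n}1_C\circ\sigma^i-\mu(C)\Big|\,d\mu=0
\]
for all $C$ in a countable generating algebra of finite unions of rectangles. These integrals are continuous in $\mu$, so the ergodic laws form a $G_\delta$ set. Next, put
\[
\mathcal O_{k,j}=\{\mu\in\mathcal S:\mu(P_n\in\V_k\text{ for some }n\ge j)>1-1/j\}.
\]
This set is open, because the event is a countable union of rectangles. By Baire's theorem, it suffices to show that the ergodic members of each $\mathcal O_{k,j}$ are dense in $\mathcal S$.

Fix $\mu\in\mathcal S$, a finite measurable partition $\alpha$ of $T$, a length $\ell$, and $0<\eps<1/(2j)$. For a word $v\in\alpha^\ell$, let $\mu(v)$ be the probability that the first $\ell$ coordinates fall in the successive cells of $v$. We construct an ergodic $\mu'\in\mathcal O_{k,j}$ with
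\begin{equation}\label{eq:close}
|\mu'(v)-\mu(v)|\le(\ell+3)\eps\qquad(v\in\alpha^\ell).
\end{equation}
Since $\alpha$ and $\ell$ are arbitrary and $\eps$ is arbitrarily small, this proves density.

\emph{Step 1: a random sample from $\V_k$.} Intersect $\V_k$ with the set where $|\nu(A)-P(A)|<\eps/|\alpha|$ for all $A\in\alpha$. The intersection is open, and $P$ adheres to it. Lemma~\ref{lem:pack} gives $Y\in T^n$ with
\[
\nu_Y\in\V_k,\qquad\sum_{A\in\alpha}|\nu_Y(A)-P(A)|<\eps,\qquad E\nu_Y\le(1+\eps)P.
\]

\emph{Step 2: ordering the sample.} For every large $L$ there is a word $w\in\alpha^L$ with two properties. When $w$ is read cyclically, each $v\in\alpha^\ell$ has frequency within $\eps$ of $\mu(v)$. The frequencies of single cells differ from their $P$-probabilities by at most $\eps$ in total. To obtain $w$, concatenate independent long strings drawn from $\mu$ and use the strong law.

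Take $L\ge\max(j,\ell)$ divisible by $n$. Arrange $L/n$ copies of the entries of $Y$ in a string $W\in T^L$ whose cells agree with $w$ in as many positions as possible. The arrangement can be chosen to depend only on the cells of the entries of $Y$. There are at most $\eps L$ disagreements, and $\nu_W=\nu_Y$.

\emph{Step 3: restoring the marginal.} The measure $P'=\{(1+\eps)P-E\nu_Y\}/\eps$ is a probability measure. Choose an integer $K\ge1/\eps$, and define a random block of length $KL$ as follows. With probability $1/(1+\eps)$, it is $W$ repeated $K$ times. Otherwise all its entries equal a single draw from $P'$. A uniformly chosen entry of the block has law $P$.

Concatenate independent copies of this block, and start at a uniformly chosen position of the first copy. The resulting law $\mu'$ belongs to $\mathcal S$. It is ergodic, being a factor of a tower of constant height over a Bernoulli shift.

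With probability $(1-1/K)/(1+\eps)\ge1-2\eps$, the first block is of the first kind and the starting point is among its first $(K-1)L$ positions. Given this event, $(X_1,\ldots,X_L)$ is a uniformly random cyclic shift of $W$. In particular $P_L=\nu_Y\in\V_k$, so $\mu'\in\mathcal O_{k,j}$. At most a fraction $\ell\eps$ of the cyclic windows of length $\ell$ contain a disagreement with $w$, which gives \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}(ii)]
By \eqref{eq:equiv}, there is $\delta>0$ such that $P$ adheres to every $\V_k=\V(\delta,Q_k,1/k)$. Apply Proposition~\ref{prop:gen}, and then Lemma~\ref{lem:red}(ii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:HB}}\label{app:HB}

\begin{proof}[Proof of sufficiency]
Fix $R<\infty$ and $\delta>0$. The set $K=\{m\in M_0:d(m,o)\le R,\ d(m,E_0)\ge\delta\}$ is compact. Cover it by finitely many balls $B(m_j,r_j)$ for which there are $q_j\in M_0$ with $P\Pi_{q_j,r_j}<P\pi_{m_j,r_j}$.

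These balls cover $U_{\delta,r}$ for small $r$. Otherwise, uncovered points of $U_{\delta,1/k}$ would have a cluster point in $K$ as $k\to\infty$. Decrease $r$ until it is less than every $r_j$ and each $h_j=\pi_{m_j,r_j}-\Pi_{q_j,r_j}-r$ has positive mean. Let $N$ be the null set where one of these envelopes is infinite. For $m\in B(m_j,r_j)$, inequality \eqref{eq:W} holds with all weight on $q_j'$ and $h_j$. If $K$ is empty, then so is $U_{\delta,r}$ for small $r$, and there is nothing to check. Theorem~\ref{thm:erg}(i) applies.
\end{proof}

For the converse we add outliers to a sample, one at a time. All measures in the next lemma are finitely supported probability measures that vanish on a given null set $N$.

\begin{lemma}\label{lem:out}
Let each $\cost(t,\cdot)$ be continuous, and suppose that $P\Pi_{q,\rho}=\infty$ for all $\rho>0$. Let $g$ be integrable, and let $\mathcal H$ be a finite nonempty family of integrable functions with $\nu f>0$ for $f\in\mathcal H$. Then there are $q'$, arbitrarily close to $q$, and $\nu'$ such that $\nu'f>0$ for $f\in\mathcal H$ and $F_{\nu'}(q')>\nu'g$.
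\end{lemma}

\begin{proof}
Put $H=1+|g|+\sum_{f\in\mathcal H}|f|$, and take $0<\theta<\min_f\nu f$. By continuity, there is $C>0$ such that $F_\nu-\nu g\ge-C$ on $B(q,\rho)$ for all small $\rho$. Since $H$ is integrable and $\Pi_{q,\rho}$ is not, there are $t\notin N$ and $q'\in B(q,\rho)$ with $\cost(t,q')>(1+C/\theta)H(t)$. Add mass $\theta/H(t)$ to $\nu$ at $t$. This lowers each $\nu f$ by at most $\theta$ and raises $F_\nu(q')-\nu g$ by more than $C$. Normalize to obtain $\nu'$.
\end{proof}

\begin{proof}[Proof of necessity]
Condition~\ref{C:sep} holds by continuity. Let $m\in M_0\setminus\overline{E_0}$, $R>d(m,o)$ and $0<\delta<d(m,E_0)$. By Theorem~\ref{thm:erg}(ii) and Lemma~\ref{lem:alt}, there are $Q,r,N,(h_j)$ such that
\begin{equation}\label{eq:no}
\text{no $\nu\in\V(\delta,Q,r)$ has $\nu(N)=0$ and all $\nu h_j>0$.}
\end{equation}
The open set $U_{\delta,r}$ contains $m$. By the strong law, any finitely many functions with positive $P$-means have positive means under some finitely supported $\nu$ with $\nu(N)=0$.

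Suppose that $P\pi_{m,\rho}=-\infty$ for all $\rho$. Apply Lemma~\ref{lem:out} to $-\cost$ at $m$, with $\mathcal H=\{1,h_1,\ldots,h_J\}$ and $g=-\min_i\cost(\cdot,q_i)$. It gives $m'\in U_{\delta,r}$ and $\nu'$ with all $\nu'h_j>0$ and $F_{\nu'}(m')<F_{\nu'}(q_i)$ for all $i$. This contradicts \eqref{eq:no}.

Suppose next that every $q_i$ with $F(q_i)<F(m)$ has $P\Pi_{q_i,\rho}=\infty$ for all $\rho$. Start with the family $\mathcal H$ consisting of $1$, the $h_j$, and the functions $\cost(\cdot,q_i)-\cost(\cdot,m)+r$ for which $F(q_i)\ge F(m)$. All have positive means. Apply Lemma~\ref{lem:out} in turn to each remaining $q_i$, with $g=\cost(\cdot,m)$ and $q_i'\in B(q_i,r)$. After each application, add $\cost(\cdot,q_i')-\cost(\cdot,m)$ to $\mathcal H$. The final measure contradicts \eqref{eq:no}.

Thus, for some $q_i$ with $F(q_i)<F(m)$, both $\pi_{m,\rho}$ and $\Pi_{q_i,\rho}$ are integrable for small $\rho$. Monotone convergence gives Condition~\ref{C:env}.
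\end{proof}

\subsection{Technical details for Section~\ref{sec:iid}}\label{app:iid}

The data are independent throughout this subsection. The covariance bound in the first proof is of the kind used by \citet{DKS}.

\begin{proof}[Proof of Theorem~\ref{thm:iid}(i)]
Let $C_k$ be the event in \eqref{eq:series} and $p_k=\Pr(C_k)$. Sufficiency follows from the Borel--Cantelli lemma and Lemma~\ref{lem:red}(i). For necessity, by Lemma~\ref{lem:red}(ii), it is enough to show that $\sum p_k=\infty$ forces infinitely many $C_k$ to occur almost surely.

Let $j<k$. Split the first $2^k$ observations into $2^{k-j-1}$ consecutive groups of size $2^{j+1}$. The event $C_k$ is invariant under permutations of these observations. The conditional expectations of $1_{C_k}-p_k$ given the separate groups therefore have equal $L^2$ norms. By independence, they are projections onto mutually orthogonal subspaces, so each has squared norm at most $2^{j+1-k}p_k$. The event $C_j$ depends only on the first group. Hence
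\[
|\operatorname{cov}(1_{C_j},1_{C_k})|\le2^{(j+1-k)/2}(p_jp_k)^{1/2}\le2^{(j+1-k)/2}(p_j+p_k)/2.
\]
The variance of $\sum_{k\le K}1_{C_k}$ is thus at most a constant times its mean. Chebyshev's inequality shows that these increasing sums tend to infinity almost surely.
\end{proof}

The next lemma derives an integrable envelope from a one-sided bound on sample means. We use the inequality of \citet{KS}: if $\sum\Pr(H_n)=\infty$, then
\[
\Pr(H_n\text{ infinitely often})\ge\limsup_K\Big\{\sum_{n\le K}\Pr(H_n)\Big\}^2\Big/\sum_{n,l\le K}\Pr(H_n\cap H_l).
\]

\begin{lemma}\label{lem:env}
Let $\mathcal G$ be a countable nonempty family of integrable functions with $\sup_{\mathcal G}Pg<\infty$. Suppose there is a constant $C$ such that, almost surely, $\inf_{\mathcal G}P_ng\ge-C$ for large $n$. Then $\inf_{\mathcal G}g$ is integrable.
\end{lemma}

\begin{proof}
Adding $C$ to each function, we may assume that $C=0$ and $0\le Pg\le A$ for some $A>0$. Choose $L$ such that, with probability at least $1/2$, $P_ng\ge0$ for all $g\in\mathcal G$ and $n\ge L$.

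We first bound $Pg^+$. Fix $g$ and consider the random walk $W_k=\sum_{i\le kL}g(X_i)$, with first step $\xi=W_1$. Put
\[
I_k=\min_{0\le j\le k}W_j,\qquad I_k'=\min_{0\le j\le k}(W_{j+1}-W_1).
\]
Then $I_k'$ has the law of $I_k$, is independent of $\xi$, and equals zero with probability at least $1/2$. Since $I_{k+1}=\min(0,\xi+I_k')$,
\[
\tfrac12E\xi^+\le E(\xi+I_k')^+=E\xi+EI_k-EI_{k+1}.
\]
Averaging over $0\le k<K$ gives $\frac12E\xi^+\le E\xi-EI_K/K$. As $E\xi\ge0$, the strong law gives $I_K/K\to0$ almost surely. The convergence also holds in $L^1$, since $|I_K|/K$ is bounded by the average of the negative parts of the steps. Thus $E\xi^+\le2LA$. Since $E(\xi\mid X_1)\ge g(X_1)$, Jensen's inequality gives $Pg^+\le2LA$.

Suppose that $G=\sup_{\mathcal G}g^-$ has infinite mean. Put $\kappa=4LA$ and $H_n'=\{G(X_n)>\kappa n\}$. These events are independent and $\sum\Pr(H_n')=\infty$. On $H_n'$, let $g_n$ be the first member of $\mathcal G$ with $g_n(X_n)<-\kappa n$. It depends only on $X_n$. By Markov's inequality, $\sum_{i<n}g_n(X_i)<\kappa n$ with conditional probability at least $1/2$ given $X_n$.

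Therefore $H_n=H_n'\cap\{P_ng_n<0\}$ satisfies $\Pr(H_n)\ge\Pr(H_n')/2$, and $\Pr(H_n\cap H_l)\le\Pr(H_n')\Pr(H_l')$ for $n\ne l$. The Kochen--Stone inequality shows that $H_n$ occurs infinitely often with probability at least $1/4$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}(ii)]
Write $U=U_{\delta,r}$. The case $U=\emptyset$ is immediate in both directions, so assume otherwise.

Suppose \eqref{eq:k} holds, and put $Z_n=\inf_UF_n-\sup_{B(q,r)}F_n$. Then $Z_k$ is integrable and $EZ_k>0$. For $n\ge k$, $F_n$ is the average of the empirical risks of all subsamples of size $k$. Hence $Z_n$ is at least the $U$-statistic with kernel $Z_k$. By the strong law for $U$-statistics with integrable kernel \citep{Berk}, $\liminf Z_n\ge EZ_k$ almost surely. For $0<r'<\min(r,EZ_k)$, it follows that eventually $P_n\notin\V(\delta,\{q\},r')$. Apply Lemma~\ref{lem:red}(i).

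Conversely, suppose $R$-consistency and the two additional assumptions hold. Fix $\delta$, take $Q,r$ from part (i), and decrease $r$ until every $\Pi_{q_i,r}$ is integrable. Almost surely, for large $n$,
\[
\inf_UF_n\ge\min_i\sup_{B(q_i,r)}F_n+r.
\]
By the subadditive ergodic theorem \citep{Kingman}, $\sup_{B(q_i,r)}F_n$ converges almost surely to the finite constant $u_i=\lim_kE(\sup_{B(q_i,r)}F_k)$. Choose $i$ with the smallest $u_i$. Then $\liminf_n\inf_UF_n\ge u_i+r$.

Lemma~\ref{lem:env}, applied to $\{\cost(\cdot,m):m\in U\cap D\}$, shows that $\inf_U\cost(X,\cdot)$ is integrable. The subadditive theorem now applies to $-n\inf_UF_n$ and gives $\lim_kE(\inf_UF_k)\ge u_i+r$. Thus \eqref{eq:k} holds with $q=q_i$ for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
The stated integrability implies Condition~\ref{C:env} for every $M_0$, which proves sufficiency.

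Conversely, let $F(q)<F(m)$, and take $M_0=\{q,m\}$, $\delta<d(q,m)$ and $R>d(m,o)$. By Theorem~\ref{thm:iid}(i), there is $r$ such that eventually $P_n\notin\V(\delta,M_0,r)$. Choose $\rho\le r$ so that $B(m,\rho)\subset U_{\delta,r}$ and $F$ is bounded on $B(m,\rho)\cup B(q,\rho)$. In \eqref{eq:V}, a point $m'\in B(m,\rho)$ may serve both as the element of $U_{\delta,r}$ and as the approximation to $m$. Hence, eventually,
\[
F_n(m')\ge F_n(q')+r\qquad\text{for all }m'\in B(m,\rho),\ q'\in B(q,\rho).
\]
Apply Lemma~\ref{lem:env} to the differences $\cost(\cdot,m')-\cost(\cdot,q')$ with $m',q'\in D$ in these balls. It shows that $\pi_{m,\rho}-\Pi_{q,\rho}$ is integrable. Since $\pi_{m,\rho}\le\cost(\cdot,m)$ and $\Pi_{q,\rho}\ge\cost(\cdot,q)$, both envelopes are integrable.
\end{proof}

\subsection{Technical details for Section~\ref{sec:ex}}\label{app:wp}

\begin{proof}[Proof of Corollary~\ref{cor:wp}]
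By (a) and (c), $l_0=\inf_{M_0}F$ is finite.

\emph{Necessity.} Suppose a minimizing sequence in $M_0$ stays farther than $\delta$ from $E_0$. For any $Q,r$, one of its terms $m$ has $F(m)<F(q_i)+r$ for all $i$, and $m\in U_{\delta,r}$. By Birkhoff's theorem, eventually $P_n\in\V(\delta,Q,r)$. Lemma~\ref{lem:red}(ii) shows that consistency fails.

\emph{Sufficiency.} We verify Condition~\ref{C:W} with $R=\infty$ and a single reference point $q\in E_0$, which exists by well-posedness. Fix $\delta>0$. There is $\gamma>0$ such that $F\ge l_0+5\gamma$ on $\{m\in M_0:d(m,E_0)>\delta/2\}$.

Let $G$ dominate the costs on $B(q,1)$, and choose $b_0$ so that $h_0=b_0h-G-1$ has positive mean. For large $\rho$, part (c) gives
\[
\cost(\cdot,m)-\cost(\cdot,q')\ge r+h_0+\{b(m)-b_0\}h,\qquad b(m)\ge b_0,
\]
whenever $d(m,o)>\rho$, $r\le1$ and $q'\in B(q,r)$.

It remains to treat $m\in U_{\delta,r}$ with $d(m,o)\le\rho$. Take $r<\min(1,1/\rho,\delta/2,\gamma)$, so that $d(m,M_0)<r$. By (b), after decreasing $r$, all the functions $g=\cost(\cdot,m)-\cost(\cdot,q')$ in question satisfy $Pg\ge3\gamma$. By (a), they are equicontinuous and dominated by an integrable $G'$.

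Since $T$ is separable, it has a Borel partition into nonempty sets $A_1,A_2,\ldots$ on each of which every $g$ oscillates by at most $\gamma/4$. Choose $L$ such that $A=\bigcup_{l>L}A_l$ has $P(G'1_A)\le\gamma/4$. Define $\underline g=-G'$ on $A$. On $A_l$, $l\le L$, let $\underline g$ be $\inf_{A_l}g$ rounded down to a multiple of $\gamma/4$. Only finitely many functions $\underline g$ arise, and they satisfy $\underline g\le g$ and $P\underline g\ge2\gamma$. The functions $\underline g-r$, together with $h_0$ and $h$, verify Condition~\ref{C:W}.

\emph{The power costs.} For $m,m'\in B(o,\rho)$, the difference $|d^p(t,m)-d^p(t,m')|$ is at most $d^p(m,m')$ if $p\le1$, and at most $p\,d(m,m')\{d(t,o)+\rho\}^{p-1}$ if $p>1$. These bounds and their counterparts in the variable $t$ give Condition~\ref{C:sep}, (a) and (b).

For (c), take $b(m)=d^p(m,o)$, write $x=d(t,o)$, and let $d(m,o)\ge\rho\ge1$. If $x\le\rho/4$, then $\cost(t,m)/b(m)\ge(3^p-1)/4^p$. For all $x$, the ratio is at least $-1$ if $p\le1$. If $p>1$, it is at least $-p(x/\rho)^{p-1}$, by convexity. Define $h$ by the first bound where $x\le\rho/4$ and by the second elsewhere. Dominated convergence gives $Ph\to(3^p-1)/4^p>0$ as $\rho\to\infty$.
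\end{proof}

\subsection{Technical details for Section~\ref{sec:app}}\label{app:pga}

\begin{proof}[Proof of Theorem~\ref{thm:pga}]
For $k=0$, take $M=M_0=M_n=\mathbb S$ and $\cost=d^2$. Conditions~\ref{C:sep} and~\ref{C:equi} hold. Any minimizing sequence has a subsequence that converges weakly to some $w$ with $\|w\|\le1$. Dominated convergence gives $E(\arccos^2\langle X,w\rangle)=\inf F$. If $\|w\|<1$, the point $w+se\in\mathbb S$ with $s>0$ would have smaller risk. Hence $\|w\|=1$, the convergence is strong, and $w=\mu$. The problem is well posed, and Corollary~\ref{cor:wp} applies.

For $k\ge1$, identify a subsphere with the orthogonal projection onto its span. Let $M$ be the set of projections of rank $k+1$, with the operator norm. It is bounded and separable, and convergence in $M$ implies Hausdorff convergence of the subspheres. The cost is $\cost(t,A)=\arccos^2\|At\|$. It is bounded and jointly uniformly continuous, so Conditions~\ref{C:sep} and~\ref{C:equi} hold.

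Let $A_0$ and $\hat A$ be the projections of $S^{k-1}$ and $\hat S^{k-1}$. By induction, $\eta_n=\|\hat A-A_0\|\to0$ almost surely. The domains are
\[
M_0=\{A_0+v\otimes v:\|v\|=1,\ A_0v=0\},\qquad M_n=\{\hat A+v\otimes v:\|v\|=1,\ \hat Av=0\}.
\]
If $\eta_n<1$ and $v$ is a unit vector with $A_0v=0$, the normalization of $v-\hat Av$ is within $2\eta_n$ of $v$. The same holds with the projections exchanged. Thus $M_n$ and $M_0$ are within Hausdorff distance $5\eta_n$, and Condition~\ref{C:dom} holds.

Finally, let $A_0+v_j\otimes v_j$ be a minimizing sequence. Along a subsequence, $v_j$ converges weakly to some $w$ with $A_0w=0$ and $\|w\|\le1$. Then
\[
\Phi(w):=E\big[\arccos^2\{(\|A_0X\|^2+\langle X,w\rangle^2)^{1/2}\}\big]=\textstyle\inf_{M_0}F.
\]
Uniqueness of $S^k$ rules out $A_0X=X$ almost surely, so $\inf_{M_0}F<\Phi(0)$. Hence $\langle X,w\rangle\ne0$ with positive probability. If $\|w\|<1$, then $w/\|w\|$ would have smaller risk. So $\|w\|=1$ and the convergence is strong. The problem is well posed, and Corollary~\ref{cor:wp} completes the induction.
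\end{proof}

\section{Comparison with previous results}\label{app:comp}

\subsection{Fr\'echet means in infinite dimensions}

\citet{Jaffe} proves a strong law for $p\ge1$ and $M_n=M_0=M$ when the separable space $M$ admits a weak convergence. This means that bounded sequences have weakly convergent subsequences, that distances are weakly lower semicontinuous, and that weak convergence together with convergence of the distance to one point implies metric convergence.

These assumptions imply well-posedness. A minimizing sequence is bounded, so a subsequence has a weak limit $m$. Fatou's lemma shows that $m$ is a minimizer and that $\liminf_jd(t,m_j)=d(t,m)$ for almost every $t$. A further subsequence then converges in the metric. Corollary~\ref{cor:wp} therefore contains that strong law, adds random domains and exponents $p<1$, and gives a converse. Jaffe's large deviation results and his results for amenable group actions are not covered here.

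His assumptions force mean sets to be compact. The Hilbert sphere does not satisfy them, since two equally weighted antipodal points have a whole equator as their mean set.

\subsection{Uniform ergodic theorems}

A class of functions has finite bracketing numbers if, for every $\eps>0$, finitely many sets $\{g:\underline g\le g\le\overline g\ \text{a.e.}\}$ with integrable endpoints and $P(\overline g-\underline g)\le\eps$ cover it. The classical Blum--DeHardt argument then gives a uniform law of large numbers for ergodic data; see \citet{AN}. A uniform law for independent data does not imply one for ergodic data \citep{Nobel}.

Two converses to the bracketing argument are known for bounded classes. One assumes uniform convergence along all setwise convergent nets of measures \citep{Stute,Topsoe}. The other assumes the uniform law for every marginal distribution \citep{vH}. Proposition~\ref{prop:gen} gives a converse for a single marginal, without boundedness.

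\begin{corollary}
Let $T$ be standard Borel, and let $\mathcal G$ be a countable class of integrable functions. Then $\sup_{\mathcal G}|P_ng-Pg|\to0$ almost surely for every data sequence if and only if $\{g-Pg:g\in\mathcal G\}$ has finite bracketing numbers.
\end{corollary}

\begin{proof}
Sufficiency follows by applying Birkhoff's theorem to the endpoints of the brackets. Conversely, fix $\eps>0$. By Proposition~\ref{prop:gen}, $P$ does not adhere to the open set $\{\nu:\nu g<Pg-\eps\text{ for some }g\in\mathcal G\}$. Lemma~\ref{lem:alt} gives $h_1,\ldots,h_J$ with positive means such that each $g$ satisfies $g-Pg+\eps\ge\sum a_jh_j$ almost everywhere, for some $a_j\ge0$.

Integration shows that $a_j\le\eps/Ph_j$. Choose $\theta>0$ with $\theta\sum P|h_j|\le\eps$, and round each $a_j$ down to a multiple $a_j'$ of $\theta$. Then $\sum a_j'h_j-\theta\sum|h_j|-\eps$ is a lower bound for $g-Pg$ with mean at least $-2\eps$, and only finitely many such bounds arise. The same argument for $-\mathcal G$ gives upper bounds with means at most $2\eps$.
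\end{proof}

\end{document}
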